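\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\gw}{\mathrm{gw}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fl}{\mathrm{Fl}}
\renewcommand{\phi}{\varphi}

\title{Tropical limits of Ginzburg-Weinstein maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact connected Lie group. In every cluster chart, the Poisson bracket of the dual Poisson-Lie group $K^*$ has a tropicalization, which is a constant bracket on the product of a polyhedral cone and a torus. We prove that this integrable system is isomorphic to an open dense subset of $\kk^*$, and that the isomorphism is the scaling limit of a single, globally defined Ginzburg-Weinstein diffeomorphism $\kk^*\to K^*$.

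This proves the existence of the limit conjectured by Alekseev, Lane and Li, who established it for $K=U(n)$ in the Gelfand-Zeitlin chart.
\end{abstract}

\section{Introduction}

A linear Poisson bracket looks the same at every scale. One Poisson isomorphism defined on a linear Poisson space therefore produces a whole family of maps, and one may ask how this family behaves at infinity. The simplest instance is $\mathfrak{su}(2)^*$, with coordinates $h\in\R$, $w\in\CC$, Casimir function $\lambda=\sqrt{h^2+|w|^2}$ and bracket $\{h,\arg w\}=-1$. The dual Poisson-Lie group $SU(2)^*$ has coordinates $a>0$, $z\in\CC$ with
$$
\{a,z\}=-i\,az,\qquad \{z,\bar z\}=2i\,(a^{-2}-a^2).
$$
A Poisson diffeomorphism between the two spaces is given by (cf.\ \cite{ALL})
$$
a=e^h,\qquad |z|^2=2\cosh 2\lambda-2\cosh 2h,\qquad \arg z=\arg w .
$$
Evaluate it at $(th,tw)$ with $w\neq0$ and let $t\to+\infty$. Then
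$$
(t^{-1}\log a,\ t^{-1}\log|z|,\ \arg z)\longrightarrow(h,\lambda,\arg w).
$$
The limit identifies a dense subset of $\mathfrak{su}(2)^*$ with the product of the cone $|h|<\lambda$ and a circle. Its existence depends on the choice of the diffeomorphism. Indeed, rotation of $w$ through the angle $\lambda^2$ is a Poisson automorphism, and after composing with it we get $\arg z=\arg w+t^2\lambda^2$, which has no limit.

Now let $K$ be any compact connected Lie group, and let $m$ be the number of its positive roots. By the Ginzburg-Weinstein Theorem \cite{GW}, there are Poisson diffeomorphisms $\gw:\kk^*\to K^*$. The role of $a$ and $z$ is played by the coordinates $z_j$ of a cluster chart on $K^*$. Put $z_j=\exp(t\zeta_j+i\phi_j)$. As $t\to+\infty$, the bracket $t\pi_{K^*}$ tends to a constant bracket $\pi_\infty$ on $\C\times\T^m$, where $\C$ is an open polyhedral cone. This integrable system is the {\em tropicalization} of $K^*$. It was introduced by Alekseev and Davydenkova \cite{AD}, who proved that for $K=U(n)$ and one chart of solid minors it is isomorphic to the Gelfand-Zeitlin system on $\mathfrak{u}(n)^*$.

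We prove the following theorem.

\begin{thm}\label{thm:intro}
For every compact connected Lie group $K$ and every cluster chart $z$ on $K^*$, there are a Ginzburg-Weinstein map $\gw:\kk^*\to K^*$ and an open dense cone $\mathcal U\subset\kk^*$ such that the limit
$$
\gw_\infty(x)=\lim_{t\to+\infty}\Big(\frac1t\log\big|z_j(\gw(tx))\big|,\ \arg z_j(\gw(tx))\Big)_j
$$
exists on $\mathcal U$ and is a Poisson isomorphism $\mathcal U\to(\C\times\T^m,\pi_\infty)$.
\end{thm}

The question goes back to \cite{AD}. Alekseev, Berenstein, Hoffman and Li constructed the tropicalization for all $K$ and posed the problem of defining $\gw_\infty$ \cite{ABHL1}. They also showed that the leaves of $\pi_\infty$ have the same volumes as coadjoint orbits \cite{ABHL2}. Alekseev, Lane and Li stated the convergence as Conjecture~1.1 of \cite{ALL}. They proved it for $U(n)$, using the chart of \cite{AD} and the map of Alekseev-Meinrenken \cite{AM}. By the example above, the conjecture has to be read as a statement about a suitable $\gw$.

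For general $K$, the closest result is due to Alekseev, Hoffman, Lane and Li \cite{AHLL2}. For each $\varepsilon>0$, they obtain an action-angle chart covering a regular coadjoint orbit up to volume $\varepsilon$. They leave open the choice of a convergent $\gw$ (Remark~1.7 there). Hoffman and Lane \cite{HL} constructed dense action-angle charts on $\kk^*$ by toric degeneration, a method which does not involve $K^*$. Their action variables extend continuously to all of $\kk^*$. We make no such claim for ours.

Our proof regards $\gw$ as determined by the image of the Euler vector field of $\kk^*$, as in the theory of Euler-like vector fields \cite{BLM}. We change this image by a Hamiltonian vector field so that, deep inside the cone, it becomes asymptotic to the Euler field of $\C$. Hamiltonian cutoffs are a familiar means of passing from a family of symplectic embeddings to a limit, see {\em e.g.}\ \cite{PV}. The obstruction to such a cutoff is a flux through the cycles of the torus, which a priori varies from leaf to leaf. We control it on a symplectic realization of $K^*$ which was also used in \cite{AHLL2}. There the flux is a constant vector, and a translation of the cone absorbs it. Density of $\mathcal U$ then follows from the volume theorem of \cite{ABHL2,AHLL2}.

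The paper is organized as follows. Section~\ref{sec:flows} contains two general statements on forms and flows over a cone. Section~\ref{sec:K} describes the Poisson bracket of $K^*$ in cluster charts. In Section~\ref{sec:M} we tropicalize the symplectic realization, and in Section~\ref{sec:gw} we prove a sharper form of Theorem~\ref{thm:intro}. The appendices contain the $r$-matrix formulas and the estimate coming from total positivity.

\section{Vector fields and tropicalization}\label{sec:flows}

\subsection{Small functions}

Let $\C\subsetneq\R^N$ be a non-empty open convex cone. For $\xi\in\C$, let $\rho(\xi)$ be the distance from $\xi$ to $\partial\C$. This function is concave and homogeneous, so $\rho(\xi+\xi')\geq\rho(\xi)+\rho(\xi')$. The sets $\C_R=\{\xi\in\C;\ \rho(\xi)>R\}$ are convex.

Consider smooth functions on $\C_R\times\T^l$, with coordinates $(\xi,\vartheta)$. We call such a function {\em small} if, for some $\varepsilon>0$ and some sufficiently large $R$, the function and each of its partial derivatives are $O(e^{-\varepsilon\rho(\xi)})$. Forms and vector fields are small if their coefficients are. We write $f\approx g$ when $f-g$ is small. The number $R$ will be increased finitely many times without comment.

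If $F$ is smooth near $0$ and $f_1,\dots,f_k$ are small, then $F(f_1,\dots,f_k)\approx F(0)$. In particular, if $S\approx S_0$ for an invertible constant matrix $S_0$, then $S^{-1}\approx S_0^{-1}$.

\begin{example}
If a linear form $p$ is negative on $\C$, then $p(\xi)\leq-|p|\,\rho(\xi)$. Hence the monomial $e^{p(\xi)+iq(\vartheta)}$ is small for every integral $q$.
\end{example}

\begin{prop}\label{prop:poincare}
A small closed $2$-form $\sigma$ on $\C_R\times\T^l$ has a small primitive $\beta$, which is invariant under every translation of $\T^l$ preserving $\sigma$.
\end{prop}

\begin{proof}
Fix $\xi_0\in\C$ and let $\tau_s$ be the translation by $s\xi_0$. Put
$$
\beta=-\int_0^\infty\tau_s^*(\iota_{\xi_0}\sigma)\,ds .
$$
Since $\rho(\xi+s\xi_0)\geq\rho(\xi)+s\rho(\xi_0)$, the integral converges with all derivatives and is small. By Cartan's formula, $d\beta=-\int_0^\infty\frac{d}{ds}\tau_s^*\sigma\,ds=\sigma$. The invariance is clear from the definition.
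\end{proof}

\subsection{Scaling limits of flows}

Let $P$ be a manifold containing $\C_R\times\T^m$ as an open subset, with coordinates $(\xi,\phi)$. Let $\E$ be a complete vector field on $P$ with flow $\Fl_s$. Assume that on $\C_R\times\T^m$
\begin{equation}\label{eq:model}
\E=\sum_j(\xi_j-c_j)\frac{\partial}{\partial\xi_j}+V,\qquad V=V_0+\sum_j\xi_jV_j,
\end{equation}
where $c\in\R^N$ and the vector fields $V_0,\dots,V_N$ are small. For $b\in P$ put $b_t=\Fl_{\log t}(b)$. Let $P_0$ be the set of those $b$ for which, for all large $t$, the point $b_t$ lies in $\C_R\times\T^m$ and $\xi(b_t)/t$ stays in a fixed compact subset of $\C$. This set is invariant under the flow.

\begin{prop}\label{prop:flow}
The set $P_0$ is open, and there is a diffeomorphism $\Psi=(\zeta,\phi^\infty):P_0\to\C\times\T^m$ such that
$$
\xi(b_t)=t\zeta(b)+c+O(e^{-\delta t}),\qquad \phi(b_t)=\phi^\infty(b)+O(e^{-\delta t}).
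$$
These estimates hold with all derivatives on each compact subset of $P_0$, with $\delta>0$ depending on the subset.
\end{prop}

\begin{proof}
Put $\Psi_t(b)=\big((\xi(b_t)-c)/t,\ \phi(b_t)\big)$. By \eqref{eq:model}, the curve $(\eta,\phi)=\Psi_t(b)$ satisfies
\begin{equation}\label{eq:ode}
\dot\eta=t^{-2}\,V^\xi(t\eta+c,\phi),\qquad \dot\phi=t^{-1}\,V^\phi(t\eta+c,\phi),
\end{equation}
where $V^\xi,V^\phi$ are the components of $V$. For $\eta$ in a compact set $Q\subset\C$ and large $t$, we have $\rho(t\eta+c)\geq t\min_Q\rho-|c|$. Hence every $C^k$ norm of the right hand side of \eqref{eq:ode} on $Q\times\T^m$ is $O(e^{-\delta t})$, with $\delta>0$ independent of $k$. In particular, $\Psi(b)=\lim\Psi_t(b)$ exists in $\C\times\T^m$ for $b\in P_0$.

Let $B\subset\C$ be a closed ball and let $B'\subset\C$ be a larger concentric one. For large $\tau$, the solutions of \eqref{eq:ode} which start in $B\times\T^m$ at time $\tau$ stay in $B'\times\T^m$ for all $t\geq\tau$. Apply Gronwall's inequality to the variational equations. It shows that the flow from time $\tau$ to time $t$ converges on $B\times\T^m$, in every $C^k$ and at the rate $e^{-\delta t}$, to a map $\Gamma_\tau$ with
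$$
\|\Gamma_\tau-{\rm id}\|_{C^1}=O(e^{-\delta\tau}).
$$
Thus, for large $\tau$, the map $\Gamma_\tau$ is an embedding, and its image contains $\{\eta_0\}\times\T^m$, where $\eta_0$ is the center of $B$.

Given $b\in P_0$, take $\eta_0=\zeta(b)$. For large $\tau$, the point $\Psi_\tau(b)$ is interior to $B\times\T^m$. Then a neighborhood of $b$ lies in $P_0$, and on this neighborhood $\Psi=\Gamma_\tau\circ\Psi_\tau$. So $P_0$ is open, $\Psi$ is a local diffeomorphism, and the estimates hold after decreasing $\delta$. If $\Psi(b)=\Psi(b')$, the same $B$ and $\tau$ serve for both points, and $b=b'$ because $\Gamma_\tau$ and $\Psi_\tau$ are injective.

Finally, every point of $\C\times\T^m$ equals $\Gamma_\tau(y)$ for suitable $B$, $\tau$ and $y\in B\times\T^m$. Since $\Fl_{\log\tau}$ is a diffeomorphism of $P$, we have $y=\Psi_\tau(b)$ for some $b$, and this $b$ belongs to $P_0$. Hence $\Psi$ is onto.
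\end{proof}

\section{Poisson bracket on the Poisson-Lie group $K^*$}\label{sec:K}

\subsection{The group $K^*$}

From now on $K$ is simply connected, of rank $r$. The general case is deduced in Remark~\ref{rem:center}. Let $G=AN_-K$ be the Iwasawa decomposition of $G=K^\CC$. We write $T$ for the maximal torus, $\af=i\tf$ for the Lie algebra of $A$, and $\af_+\subset\af$ for the open Weyl chamber. The Borel subgroup $B_-=TAN_-$ has the opposite $B_+$. Fix an invariant complex bilinear form $(\cdot,\cdot)$ on $\mathfrak g$ which is positive definite on $i\kk$, and put $\langle\cdot,\cdot\rangle={\rm Im}(\cdot,\cdot)$. The subalgebras $\kk$ and $\dd=\af\oplus\mathfrak n_-$ are isotropic and dual to each other. For $X\in\mathfrak g$, put
$$
X^Lf(b)=\frac{d}{ds}f(e^{sX}b)\Big|_{s=0},\qquad X^Rf(b)=\frac{d}{ds}f(be^{sX})\Big|_{s=0}.
$$

The group $K^*=AN_-\cong G/K$ carries the dressing action of $K$, with generating vector fields $X^\sharp$. For a real function $f$ on $K^*$, define $\nabla f:K^*\to\kk$ by $\langle\nabla f,Y\rangle=Y^Lf$ for $Y\in\dd$. The Poisson structure $\pi_{K^*}$ of \cite{STS,LW} is given by
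$$
\{f,g\}=X_f\,g,\qquad X_f=(\nabla f)^\sharp .
$$
We give $\kk^*\cong\mathfrak g/\kk\cong i\kk$ the linearization of this structure at the unit. Up to the choice of sign, this is the Kirillov-Kostant-Souriau bracket.

Every $b\in K^*$ can be written as $b=ke^\lambda k'^{-1}$ with $k,k'\in K$ and a unique $\lambda=\lambda(b)\in\overline{\af_+}$. The map $b\mapsto\lambda(b)$ is proper, and its fibers $\mathcal D_\lambda$ are the symplectic leaves. We put $K^*_{\rm reg}=\lambda^{-1}(\af_+)\cong K/T\times\af_+$, and denote by $\mathcal O_\lambda\subset\kk^*$ the orbit of $\lambda$. A {\em Ginzburg-Weinstein map} is a Poisson diffeomorphism $\kk^*\to K^*$ taking $\mathcal O_\lambda$ to $\mathcal D_\lambda$ for all $\lambda$. Such maps exist by \cite{GW}, see also \cite[Theorem 1.5]{AHLL2}.

Choose an orthonormal basis $H_a$ of $\af$. For positive roots $\alpha$, choose root vectors $E_\alpha$ and $F_\alpha=E_\alpha^*\in\mathfrak n_-$ with $(E_\alpha,F_\alpha)=1$. We show in Appendix~\ref{appA} that for holomorphic functions $f,g$ on $B_-$ the bracket $\{f,g\}$ is $2i$ times the standard $r$-matrix bracket, and that
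\begin{equation}\label{eq:mixed}
\begin{split}
\{f,\bar g\}={}&-i\Big(\sum_aH_a^Lf\;\overline{H_a^Lg}+2\sum_{\alpha>0}F_\alpha^Lf\;\overline{F_\alpha^Lg}\Big)\\
&+i\Big(\sum_aH_a^Rf\;\overline{H_a^Rg}+2\sum_{\alpha>0}F_\alpha^Rf\;\overline{F_\alpha^Rg}\Big).
\end{split}
\end{equation}

\subsection{Cluster charts and their cones}

Let $V_i$ be the fundamental representation with highest weight $\omega_i$. The generalized minor $\Delta_{u\omega_i,\omega_i}(b)$ is the matrix entry of $b$ in $V_i$ between the standard unit vectors of weights $\omega_i$ and $u\omega_i$. To a reduced word $(i_1,\dots,i_m)$ of the longest Weyl group element $w_0$, Berenstein, Fomin and Zelevinsky \cite{BFZ} attach a seed on the double Bruhat cell $G^{w_0,e}=B_+w_0B_+\cap B_-$. It consists of the minors
$$
\Delta_{s_{i_1}\cdots s_{i_k}\omega_{i_k},\,\omega_{i_k}}\quad(1\leq k\leq m),\qquad \Delta_{\omega_i,\omega_i}\quad(1\leq i\leq r).
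$$
A {\em cluster chart} $z=(z_1,\dots,z_{m+r})$ is any seed obtained from such a seed by mutations. The principal minors $\Delta_{\omega_i,\omega_i}$ and the corner minors $\Delta_i=\Delta_{w_0\omega_i,\omega_i}$ are frozen, so they belong to every chart. We number the principal minors last.

Let $F_i$ be the Chevalley generators of $\mathfrak n_-$, and put $y_i(s)=\exp(sF_i)$. We use three standard properties of cluster charts.

\begin{itemize}
\item[(a)] The $z_j$ identify an open subset of $G^{w_0,e}$ with $(\CC^*)^{m+r}$. In particular, regular functions on $G^{w_0,e}$ are Laurent polynomials in $z$. Each $z_j$ is a weight vector for left and right multiplication by $TA$ \cite{BFZ}.
\item[(b)] For any reduced word of $w_0$, the set where all $z_j>0$ is parametrized by $y_{i_1}(t_1)\cdots y_{i_m}(t_m)\,a$ with $t_k>0$ and $a\in A$. Each $z_j$ is a ratio of polynomials with positive coefficients in the $t_k$ and the $a^{\omega_i}$ \cite{FZ,BZ}.
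\item[(c)] The $z_j$ are log-canonical, with real constants, for the standard $r$-matrix bracket \cite{KZ,GSV}.
\end{itemize}

On $K^*$ the principal minors are positive. So the functions $\xi_j=\log|z_j|$ for $j\leq m+r$ and $\phi_j=\arg z_j$ for $j\leq m$ identify an open subset of $K^*$ with $\R^{m+r}\times\T^m$. Define $i^*$ by $w_0\omega_i=-\omega_{i^*}$. The Berenstein-Kazhdan potential \cite{BK} is the Laurent polynomial
$$
\Phi=\sum_{i=1}^r\big(F_{i^*}^L\log\Delta_i+F_i^R\log\Delta_i\big).
$$
Let $\C\subset\R^{m+r}$ be the open cone on which all exponents of $\Phi$, viewed as linear forms in $\xi$, are negative. It is non-empty by \cite{BK}, and smallness will always refer to this cone. The next estimate is essentially \cite[Theorem 4.13]{ABHL1}. Appendix~\ref{appB} contains a proof valid for all cluster charts.

\begin{prop}\label{prop:dom}
For every $j$ and every positive root $\alpha$, all exponents of the Laurent polynomials $F_\alpha^L\log z_j$ and $F_\alpha^R\log z_j$ are negative on $\C$.
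\end{prop}

In \cite{AD}, the cone of a Poisson bracket is defined by the inequalities $p(\xi)<0$, one for each non-constant monomial $e^{p(\xi)+iq(\phi)}$ in the brackets $\{\log z_j,\log z_l\}$ and $\{\log z_j,\log\bar z_l\}$. The following proposition recalls the tropicalization of \cite{ABHL1,AHLL2} and checks that it agrees with this definition.

\begin{prop}\label{prop:trop}
We have $\{\xi_j,\xi_l\}\approx0$, $\{\phi_j,\phi_l\}\approx0$ and $\{\xi_j,\phi_l\}\approx\pi_{jl}$ for some real constants $\pi_{jl}$. The cone of the Poisson bracket is equal to $\C$.
\end{prop}

\begin{proof}
By (c), $\{\log z_j,\log z_l\}$ is an imaginary constant. By \eqref{eq:mixed}, (a) and Proposition~\ref{prop:dom}, $\{\log z_j,\log\bar z_l\}$ is an imaginary constant plus monomials with $p$ negative on $\C$. Taking real and imaginary parts gives the first claim. It also follows that the cone of the bracket contains $\C$.

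For the opposite inclusion, \eqref{eq:mixed} gives
$$
\{\log\Delta_i,\log\bar\Delta_i\}=2i\sum_{\alpha>0}\big(|F_\alpha^R\log\Delta_i|^2-|F_\alpha^L\log\Delta_i|^2\big).
$$
The terms on the right have pairwise distinct non-zero weights under left and right multiplication by $A$. Hence there is no cancellation between them. If $p$ is a vertex of the Newton polytope of a Laurent polynomial $f(z)$, then $e^{2p(\xi)}$ occurs in $|f|^2$. So the inequalities of the bracket include $p(\xi)<0$ for all vertices $p$ of the Newton polytopes of the $2r$ summands of $\Phi$. These imply $\xi\in\C$.
\end{proof}

The tropicalization of $K^*$ is the space $\C\times\T^m$ with coordinates $(\zeta,\phi)$ and the bracket $\pi_\infty$ given by
$$
\{\zeta_j,\zeta_l\}_\infty=0,\qquad\{\phi_j,\phi_l\}_\infty=0,\qquad\{\zeta_j,\phi_l\}_\infty=\pi_{jl}.
$$
Let $\hw:\R^{m+r}\to\af$ be the linear map for which $\omega_i(\hw\,\xi)$ is the coordinate $\log|\Delta_i|$. We shall use the following result.

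\begin{thm}[\cite{ABHL2,AHLL2}]\label{thm:volume}
The symplectic leaves of $\pi_\infty$ are the sets
$$
\mathcal P_\lambda=\big(\C\cap\hw^{-1}(\lambda)\big)\times\T^m,\qquad\lambda\in\af_+ .
$$
The first factor is a bounded open polytope, and $\mathcal P_\lambda$ has the same symplectic volume as $\mathcal O_\lambda$.
\end{thm}

For reduced words this is \cite[Theorems 6.5 and 6.11]{ABHL2}, see also \cite[Section 2.3]{AHLL1}. For all cluster charts it is \cite[Theorem 1.6]{AHLL2}. These papers use a negative scaling parameter, which reverses the signs in the description of the cone.

Boundedness of the polytopes implies $\overline\C\cap\ker\hw=\{0\}$. Consequently, for some $\kappa>0$,
\begin{equation}\label{eq:proper}
|\hw\,\xi|\geq\kappa|\xi|\geq\kappa\rho(\xi)\qquad(\xi\in\C).
\end{equation}

\begin{example}
Let $K=SU(2)$, $(X,Y)={\rm tr}(XY)$ and $b=\left(\begin{smallmatrix}a&0\\z&a^{-1}\end{smallmatrix}\right)$. The corner minor is $z$, with $F^Lz=a$ and $F^Rz=a^{-1}$. Formula \eqref{eq:mixed} gives the bracket $\{z,\bar z\}$ of the Introduction. The potential is $\Phi=(a+a^{-1})/z$, and $\C$ is the cone $|\log a|<\log|z|$.
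\end{example}

\subsection{Singular values}

Estimates of the following kind appear in \cite{AHLL1}. A map to a manifold is said to be $\approx$ a point if its components in a chart centered at that point are small.

\begin{prop}\label{prop:sv}
For large $R$, the set $\C_R\times\T^m$ lies in $K^*_{\rm reg}$. On this set, the decomposition $b=ke^\lambda k'^{-1}$ satisfies
$$
\lambda\approx\hw\,\xi,\qquad kT\approx w_0T,\qquad k'T\approx eT .
$$
\end{prop}

\begin{proof}
Choose an orthonormal weight basis of $V_i$. Every matrix entry of $b$ other than $\Delta_i$ is a linear combination of functions obtained from $\Delta_i$ by applying one or more of the operators $F_\alpha^L,F_\alpha^R$. By Proposition~\ref{prop:dom} and induction, each such function is $\Delta_i$ times a small Laurent polynomial. Hence, in ${\rm End}(V_i)$,
$$
|\Delta_i|^{-2}\,ke^{2\lambda}k^{-1}=|\Delta_i|^{-2}\,bb^*\approx\Pi_-,\qquad
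|\Delta_i|^{-2}\,k'e^{2\lambda}k'^{-1}=|\Delta_i|^{-2}\,b^*b\approx\Pi_+,
$$
where $\Pi_-$ and $\Pi_+$ are the orthogonal projections to the lowest and the highest weight line.

Near $\Pi_\pm$, the top eigenvalue of a Hermitian matrix is simple, and this eigenvalue and its eigenline depend smoothly on the matrix. Since $\omega_i-\alpha_i$ is a weight of $V_i$, simplicity gives $\alpha_i(\lambda)>0$. The eigenvalue gives $\omega_i(\lambda)\approx\log|\Delta_i|$. The eigenlines are the images of the highest weight line under $k$ and $k'$. The last two claims follow because these lines embed $K/T$ in $\prod_i\mathbb P(V_i)$.
\end{proof}

\section{Symplectic realization of $K^*$}\label{sec:M}

Let $M=K\times\af_+$. The factorization
$$
ke^\lambda=bk',\qquad b\in K^*,\ k'\in K,
$$
defines a map $\mu:M\to K^*_{\rm reg}$, $\mu(k,\lambda)=b$. It is a principal bundle for right multiplication of $k$ by $T$. Left multiplication by $K$ covers the dressing action, and we denote its generating vector fields by $X_M$. Put
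$$
\Omega=\frac12\Big(\langle k^{-1}dk\wedge d\lambda\rangle-\langle b^{-1}db\wedge dk'\,k'^{-1}\rangle\Big),
$$
where $\langle\beta\wedge\gamma\rangle(v,w)=\langle\beta(v),\gamma(w)\rangle-\langle\beta(w),\gamma(v)\rangle$. This form comes from the Heisenberg double \cite{AMal}. Its properties listed below are known, and we verify them in our conventions.

\begin{prop}\label{prop:M}
The form $\Omega$ is symplectic, and it is invariant under the left and the right action of $T$. For $X\in\kk$, and for the generator $v_H$ of the right action of $H\in\tf$, we have
\begin{equation}\label{eq:moment}
\iota_{X_M}\Omega=\langle X,db\,b^{-1}\rangle,\qquad\iota_{v_H}\Omega=\langle H,d\lambda\rangle .
\end{equation}
\end{prop}

\begin{proof}
The Cartan $3$-form of $\langle\cdot,\cdot\rangle$ vanishes on $K$ and on $K^*$. By the Polyakov-Wiegmann formula, its pull-back under the product $xy$ of an element of one of these groups with an element of the other is a fixed non-zero multiple of $d\langle x^{-1}dx\wedge dy\,y^{-1}\rangle$. Applying this to both sides of $ke^\lambda=bk'$ gives $d\Omega=0$.

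The left action of $\tau\in T$ sends $(k,b,k')$ to $(\tau k,\tau b\tau^{-1},\tau k')$, and the right action sends it to $(k\tau,b,k'\tau)$. Both preserve $\Omega$.

Differentiating the factorization, we get
\begin{equation}\label{eq:diff}
dk\,k^{-1}+\Ad_kd\lambda=db\,b^{-1}+\Ad_b(dk'\,k'^{-1}).
\end{equation}
Hence the values of $b^{-1}db$ and $dk'\,k'^{-1}$ on $X_M$ are the components of $\Ad_b^{-1}X$ in $\dd$ and $\kk$. Since these subalgebras are isotropic,
$$
2\iota_{X_M}\Omega=\langle X,\Ad_kd\lambda\rangle-\langle X,\Ad_b(dk'\,k'^{-1})\rangle+\langle X,db\,b^{-1}\rangle .
$$
By \eqref{eq:diff}, the first two terms add up to $\langle X,db\,b^{-1}\rangle$. This proves the first formula of \eqref{eq:moment}.

At the point $(k,\lambda)$ we have $v_H=X_M$ for $X=\Ad_kH$. In this case $\Ad_b^{-1}X=\Ad_{k'}H\in\kk$, so the middle term vanishes. Thus $\langle X,db\,b^{-1}\rangle=\langle H,d\lambda\rangle$, which is the second formula.

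By the first formula, a vector in the kernel of $\Omega$ is tangent to a fiber of $\mu$. By the second one, it vanishes.
\end{proof}

For a function $f$ on $K^*_{\rm reg}$, put $\tilde X_f=(\nabla f)_M$. By \eqref{eq:moment}, $\iota_{\tilde X_f}\Omega=\mu^*df$. Since $\tilde X_f$ projects to $X_f$, the map $\mu$ is Poisson.

Fix a lift $\bar w_0\in K$ of $w_0$. By Proposition~\ref{prop:sv}, over $\C_R\times\T^m$ we can write
$$
k=e^Y\bar w_0\,\psi,\qquad\psi\in T,
$$
with a unique small $Y\in\tf^\perp\subset\kk$. This identifies $\mu^{-1}(\C_R\times\T^m)$ with $\C_R\times\T^{m+r}$. We write $\vartheta=(\phi,\psi)$ for the angle coordinates. Both actions of $T$ are translations of $\vartheta$.

\begin{prop}\label{prop:Omega}
There is a basis $I_1,\dots,I_{m+r}$ of linear functions of $\xi$ such that
$$
\Omega\approx\Omega_\infty=\sum_adI_a\wedge d\vartheta_a .
$$
\end{prop}

\begin{proof}
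We evaluate $\Omega$ on a frame of vector fields, each of which is $\approx$ a constant field. A constant field will be called {\em angular} if it is tangent to the torus, and {\em radial} if it is tangent to the cone.

First consider $\tilde X_{\xi_j}$ and $\tilde X_{\phi_j}$. The function $Z^L\log z_j$ is a real constant for $Z\in\af$, and it is small for $Z\in\mathfrak n_-$ by Proposition~\ref{prop:dom}. Hence $\nabla\xi_j$ is $\approx$ a constant, and $\nabla\phi_j\approx0$. The $\psi$-component of $X_M$ is linear in $X$, with coefficients which are smooth functions of $Y$. The other components of $\tilde X_{\xi_j}$ and $\tilde X_{\phi_j}$ are the brackets of Proposition~\ref{prop:trop}. It follows that $\tilde X_{\xi_j}$ is $\approx$ an angular field and $\tilde X_{\phi_j}$ is $\approx$ a radial field.

Next, for $u\in\af$, let $\partial_u$ be the derivative in $\lambda$ in the direction $u$, with $k$ fixed. By \eqref{eq:diff} and Proposition~\ref{prop:sv},
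$$
b^{-1}(\partial_ub)+(\partial_uk')k'^{-1}=\Ad_{k'}u\approx u .
$$
Therefore $b^{-1}\partial_ub\approx u$ and $(\partial_uk')k'^{-1}\approx0$. The definition of $\Omega$ then gives
\begin{equation}\label{eq:uu}
\Omega(\partial_u,\partial_{u'})\approx0\qquad(u,u'\in\af).
\end{equation}
By Proposition~\ref{prop:dom} for the right derivatives, $\partial_u\log z_j\approx u^R\log z_j$, which is a real constant. Since $\partial_u\psi=0$, the field $\partial_u$ is $\approx$ a radial field.

We claim that the constant parts of the $2m+2r$ fields $\tilde X_{\xi_j}$, $\tilde X_{\phi_j}$, $\partial_{H_a}$ form a basis. By the description of the leaves in Theorem~\ref{thm:volume}, the constant parts of the $\tilde X_{\phi_j}$ span $\ker\hw$. Since $\partial_u\lambda=u$ and $\lambda\approx\hw\,\xi$, the constant part of $\partial_u$ is mapped to $u$ by $\hw$. Together they span all radial fields.

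Again by Theorem~\ref{thm:volume}, the constant parts of the $\tilde X_{\xi_j}$ span the $\phi$-directions modulo the $\psi$-directions. Moreover, $\log|\Delta_i|\approx\omega_i(\lambda)$ implies $\tilde X_{\log|\Delta_i|}\approx\tilde X_{\omega_i(\lambda)}$. By \eqref{eq:moment}, the latter fields are of the form $v_H$ and span the $\psi$-directions. So we obtain all angular fields, and the claim follows.

The Gram matrix of $\Omega$ in this frame is given by $\Omega(\tilde X_f,\cdot)=df$ and by \eqref{eq:uu}. It is $\approx$ a constant matrix. Since the frame is $\approx$ a constant basis, $\Omega\approx\Omega_\infty$ for a constant form $\Omega_\infty$. The form $d\xi_j$ vanishes on angular fields, and $d\phi_j$ vanishes on radial fields. Together with \eqref{eq:uu}, this shows that both subspaces are isotropic for $\Omega_\infty$. Finally, $\Omega_\infty$ sends the constant part of $\tilde X_{\xi_j}$ to $d\xi_j$, so it pairs the two subspaces non-degenerately.
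\end{proof}

\section{Ginzburg-Weinstein maps}\label{sec:gw}

Fix a Ginzburg-Weinstein map $\gw_0$, and let $\E$ be the image under $\gw_0$ of the Euler vector field of $\kk^*$. Then $L_\E\pi_{K^*}=-\pi_{K^*}$, and the flow of $\E$ at time $s$ multiplies $\lambda$ by $e^s$. Recall that the Liouville vector field $Z$ of a primitive $\Theta$ of $\Omega$ is defined by $\iota_Z\Omega=\Theta$. It satisfies $L_Z\Omega=\Omega$.

\begin{prop}\label{prop:lift}
The form $\Omega$ has a primitive $\Theta$, invariant under the right action of $T$, whose Liouville vector field projects to $\E$. If $\gw_0$ is $T$-equivariant, $\Theta$ can be chosen invariant under the left action as well.
\end{prop}

\begin{proof}
Since $H^2(M,\R)=H^2(K,\R)=0$, the form $\Omega$ has a primitive $\Theta_0$. By averaging, we make it invariant under both actions of $T$. Its Liouville field $Z_0$ projects to a vector field $\E_0$ on $K^*_{\rm reg}$ with $L_{\E_0}\pi_{K^*}=-\pi_{K^*}$.

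By invariance and \eqref{eq:moment}, the function $\Theta_0(v_H)+\langle H,\lambda\rangle$ is constant. On the other hand,
$$
Z_0\langle H,\lambda\rangle=\Omega(v_H,Z_0)=-\Theta_0(v_H).
$$
Hence $\E_0\lambda=\lambda+\lambda_0$ for some $\lambda_0\in\af$. The vector field $\E_0-\E$ preserves $\pi_{K^*}$, and its local flow maps the compact leaf $\mathcal D_\lambda$ symplectically to $\mathcal D_{\lambda+s\lambda_0}$. The volume of $\mathcal D_\lambda\cong\mathcal O_\lambda$ is proportional to $\prod_{\alpha>0}\alpha(\lambda)$. So $\sum_{\alpha>0}\alpha(\lambda_0)/\alpha(\lambda)=0$ for all $\lambda\in\af_+$. The terms have poles on distinct hyperplanes, and we conclude that $\lambda_0=0$.

Thus $\E-\E_0$ is tangent to the leaves and symplectic on each of them. The leaves are simply connected, so $\E-\E_0=X_g$ for a unique smooth function $g$ on $K^*_{\rm reg}$ with $g(e^\lambda)=0$. Put $\Theta=\Theta_0+\mu^*dg$. If $\gw_0$ is equivariant, then $\E$ and $g$ are $T$-invariant.
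\end{proof}

We can now state and prove the precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $z$ be a cluster chart, let $\gw_0$ be a Ginzburg-Weinstein map, and let $B\subset\kk^*$ be an open ball centered at the origin. Then there exist a Ginzburg-Weinstein map $\gw$ equal to $\gw_0$ on $B$, an open dense cone $\mathcal U\subset\kk^*$, a vector $c\in\R^{m+r}$ and a Poisson isomorphism
$$
\gw_\infty=(\zeta,\phi^\infty):\ \mathcal U\to(\C\times\T^m,\pi_\infty)
$$
with the following properties.
\begin{itemize}
\item[(i)] As $t\to+\infty$,
$$
\xi(\gw(tx))=t\zeta(x)+c+O(e^{-\delta t}),\qquad\phi(\gw(tx))=\phi^\infty(x)+O(e^{-\delta t}).
$$
These estimates hold with all derivatives on each compact subset of $\mathcal U$, with $\delta>0$ depending on the subset.
\item[(ii)] For every $\lambda\in\af_+$, the set $\mathcal U\cap\mathcal O_\lambda$ has full measure in $\mathcal O_\lambda$, and $\gw_\infty$ maps it onto $\mathcal P_\lambda$.
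\item[(iii)] If $\gw_0$ is $T$-equivariant, so is $\gw$.
\end{itemize}
\end{thm}

\begin{proof}
We begin by putting the form $\Theta$ of Proposition~\ref{prop:lift} in normal form. By Propositions~\ref{prop:Omega} and~\ref{prop:poincare}, on $\C_R\times\T^{m+r}$ we have $\Omega=\Omega_\infty+d\beta$, where $\beta$ is small and invariant under both actions of $T$. The $1$-form $\Theta-\sum_aI_a\,d\vartheta_a-\beta$ is closed. Since $\C_R$ is convex, it is cohomologous to a constant combination of the $d\vartheta_a$. The $I_a$ form a basis of linear functions, so there are a vector $c\in\R^{m+r}$ and a function $f$ such that
\begin{equation}\label{eq:normal}
\Theta=\sum_aI_a(\xi-c)\,d\vartheta_a+\beta+df .
\end{equation}
All terms other than $df$ are invariant under the right action of $T$. After averaging, $f$ is therefore a function on $\C_R\times\T^m\subset K^*$. If $\gw_0$ is equivariant, we average over the left action too.

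Next, we remove $df$ by a cutoff. Choose a smooth function $\chi(\xi)$ which equals $1$ on $\C_{R+2}$ and vanishes outside $\C_{R+1}$. Its support lies in
$$
S=\overline{\C_{R+1}}\times\T^m\subset K^*_{\rm reg}.
$$
By \eqref{eq:proper} and Proposition~\ref{prop:sv}, for large $R$ we have $|\lambda|\geq\kappa|\xi|-1\geq\kappa R-1$ on $S$. Hence $S$ meets each compact set $\{|\lambda|\leq{\rm const}\}$ in a compact set, and $S$ is closed in $K^*$. The same inequality shows that $S$ is disjoint from $\gw_0(B)$ if $R$ is large. So $\chi f$ extends by zero to a smooth function on $K^*$ which vanishes on $\gw_0(B)$. Put
$$
\E'=\E-X_{\chi f}.
$$
This vector field satisfies $L_{\E'}\pi_{K^*}=-\pi_{K^*}$, and it coincides with $\E$ outside $S$. Since $X_{\chi f}$ is tangent to the leaves, $\lambda$ is multiplied by $e^s$ along the trajectories of $\E'$. The map $\lambda$ is proper, so $\E'$ is complete. No bound on $f$ or on the derivatives of $\chi$ is needed here. Denote the flow of $\E'$ by $\Fl_s$.

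Now define
$$
\gw(x)=\Fl_s\big(\gw_0(e^{-s}x)\big),\qquad\text{where } e^{-s}x\in B .
$$
The right hand side does not depend on $s$, because $\E'=\E$ on $\gw_0(B)$. Let $\ell$ be the radius of $B$. For each $s$, the formula is a diffeomorphism from $e^sB$ onto $\{|\lambda|<e^s\ell\}$. Hence $\gw$ is a diffeomorphism $\kk^*\to K^*$. It takes $\mathcal O_\lambda$ to $\mathcal D_\lambda$ and equals $\gw_0$ on $B$. It is Poisson, since $\Fl_s$ and $x\mapsto e^{-s}x$ rescale the Poisson structures by inverse factors. In the equivariant case $\E'$ is $T$-invariant, which gives (iii). By construction,
\begin{equation}\label{eq:scale}
\gw(tx)=\Fl_{\log t}(\gw(x)).
\end{equation}

On $K^*_{\rm reg}$, the field $\E'$ is the projection of the Liouville field of $\Theta-\mu^*d(\chi f)$. By \eqref{eq:normal}, over $\C_{R+2}\times\T^m$ this form equals $\sum_aI_a(\xi-c)\,d\vartheta_a+\beta$. The inverse of $\Omega_\infty$ sends the first summand to $\sum_j(\xi_j-c_j)\,\partial/\partial\xi_j$. Since $\Omega^{-1}\approx\Omega_\infty^{-1}$ and $\beta\approx0$, the field $\E'$ has the form \eqref{eq:model}. Apply Proposition~\ref{prop:flow} to $P=K^*$, and put
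$$
\mathcal U=\gw^{-1}(P_0),\qquad\gw_\infty=\Psi\circ\gw .
$$
In view of \eqref{eq:scale}, $\mathcal U$ is an open cone, $\gw_\infty$ is a diffeomorphism onto $\C\times\T^m$, and (i) holds.

To see that $\gw_\infty$ is Poisson, write $\zeta^t(x)=t^{-1}\xi(\gw(tx))$ and $\phi^t(x)=\phi(\gw(tx))$. The bracket of $\kk^*$ is linear and $\gw$ is Poisson. Therefore
$$
\{\zeta^t_j,\zeta^t_l\}=t^{-1}\{\xi_j,\xi_l\},\qquad
\{\zeta^t_j,\phi^t_l\}=\{\xi_j,\phi_l\},\qquad
\{\phi^t_j,\phi^t_l\}=t\,\{\phi_j,\phi_l\},
$$
where the right hand sides are evaluated at $\gw(tx)$. For $x\in\mathcal U$, the distance $\rho(\xi(\gw(tx)))$ grows linearly in $t$. By Proposition~\ref{prop:trop}, the right hand sides tend to $0$, $\pi_{jl}$ and $0$. By (i), the left hand sides tend to the brackets of the components of $\gw_\infty$.

It remains to prove (ii) and the density of $\mathcal U$. Let $x\in\mathcal U\cap\mathcal O_\lambda$. By Proposition~\ref{prop:sv}, $\lambda$ is regular and
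$$
t\lambda=\lambda(\gw(tx))=\hw\,\xi(\gw(tx))+o(1).
$$
Dividing by $t$, we obtain $\hw\,\zeta(x)=\lambda$. Since $\gw_\infty$ is a Poisson diffeomorphism onto $\C\times\T^m$, it restricts to a symplectomorphism $\mathcal U\cap\mathcal O_\lambda\to\mathcal P_\lambda$ for every $\lambda\in\af_+$. By Theorem~\ref{thm:volume}, the open subset $\mathcal U\cap\mathcal O_\lambda$ has the same volume as $\mathcal O_\lambda$. So it has full measure and is dense in $\mathcal O_\lambda$. The regular orbits form a dense subset of $\kk^*$, and hence $\mathcal U$ is dense.
\end{proof}

\begin{rem}\label{rem:center}
For an arbitrary compact connected $K$, write $\kk=\mathfrak z\oplus\kk'$, where $\mathfrak z$ is the center and $\kk'$ is semisimple. Then $\kk^*=\mathfrak z^*\times\kk'^*$ and $K^*=\exp(i\mathfrak z)\times K'^*$, with the zero bracket on the first factors. A cluster chart on $K^*$ consists of a cluster chart on $K'^*$ and the exponentials of linear coordinates on $i\mathfrak z$. The product of $\exp$ with the map of Theorem~\ref{thm:main} has the properties required in Theorem~\ref{thm:intro}, whose proof is now complete. For $U(n)$, the chart of \cite{AD} corresponds to the standard reduced word, after conjugation by $w_0$ and multiplication of the minors by powers of the determinant.
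\end{rem}

\begin{rem}
The map $\gw$ is built for one chart $z$, but it has a scaling limit on an open dense subset in every other cluster chart $z'$ as well. Indeed, each $z'_j$ is a Laurent polynomial in $z$. When $\zeta(x)$ lies outside a finite union of hyperplanes, one monomial of this polynomial dominates the others along $\gw(tx)$. So (i) implies that $t^{-1}\log|z'_j|$ and $\arg z'_j$ converge.
\end{rem}

\appendix

\section{The bracket in $r$-matrix form}\label{appA}

Let $x_a$ be a basis of $\kk$ and let $y_a$ be the dual basis of $\dd$, so that $\nabla f=\sum_a(y_a^Lf)\,x_a$. Differentiating the factorization $e^{sX}b=b(s)k(s)$ gives
$$
X^\sharp=X^L-({\rm pr}_\kk\Ad_b^{-1}X)^R .
$$
For $Y\in\dd$ we have $\langle\Ad_b^{-1}\nabla f,Y\rangle=Y^Rf$. Hence ${\rm pr}_\kk\Ad_b^{-1}\nabla f=\sum_a(y_a^Rf)\,x_a$. For any extension of $g$ to a neighborhood in $G$, we obtain
$$
\{f,g\}=\sum_a\big(y_a^Lf\;x_a^Lg-y_a^Rf\;x_a^Rg\big).
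$$
As pairs $(x_a,y_a)$ we can take
$$
(iH_a,\ H_a),\qquad\big(i(E_\alpha+F_\alpha),\ F_\alpha\big),\qquad(E_\alpha-F_\alpha,\ iF_\alpha).
$$
Let $f$ and $g$ be holomorphic, and omit the superscript $L$ or $R$. The two pairs belonging to $\alpha$ contribute
$$
iF_\alpha f\,(E_\alpha g+F_\alpha g)+iF_\alpha f\,(E_\alpha g-F_\alpha g)=2i\,F_\alpha f\;E_\alpha g
$$
to $\{f,g\}$. Thus $\{f,g\}$ is $2i$ times the bracket defined by the standard $r$-matrix $\frac12\sum_aH_a\otimes H_a+\sum_{\alpha>0}F_\alpha\otimes E_\alpha$. To $\{f,\bar g\}$ the same pairs contribute
$$
-iF_\alpha f\,\overline{(E_\alpha g+F_\alpha g)}+iF_\alpha f\,\overline{(E_\alpha g-F_\alpha g)}=-2i\,F_\alpha f\;\overline{F_\alpha g},
$$
while $(iH_a,H_a)$ contributes $-iH_af\,\overline{H_ag}$. This proves \eqref{eq:mixed}.

\section{Total positivity and the potential}\label{appB}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
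We first work on the set where all $z_j>0$, using the parametrization in (b). Fix $i$, and choose a reduced word of $w_0$ which begins with $i^*$. Then $F_{i^*}^L=\partial/\partial t_1$.

The minor $\Delta_i$ has degree at most one in $t_1$, because the $\alpha_{i^*}$-string through the lowest weight of $V_i$ consists of two weights. For $t_1=0$ the product lies in $B_+s_{i^*}w_0B_+$. Such an element takes the highest weight vector to a sum of vectors of weights $\geq s_{i^*}w_0\omega_i>w_0\omega_i$, so $\Delta_i$ vanishes on it. Therefore $\Delta_i$ is proportional to $t_1$, and $F_{i^*}^L\log\Delta_i=1/t_1$. It follows that
$$
F_{i^*}^L\log z_j=\Big(t_1\frac{\partial}{\partial t_1}\log z_j\Big)\,F_{i^*}^L\log\Delta_i .
$$
The first factor is bounded, since $z_j$ is a ratio of polynomials with positive coefficients.

Similarly, choose a reduced word which ends with $i$. Then $F_i^R=a^{-\alpha_i}\partial/\partial t_m$, and $\Delta_i$ is proportional to $t_m$. So $F_i^R\log\Delta_i=a^{-\alpha_i}/t_m$, and $F_i^R\log z_j$ is a bounded multiple of this function. In particular, all summands of $\Phi$ are positive. We conclude that each of the Laurent polynomials $f=F_i^L\log z_j$ and $f=F_i^R\log z_j$ satisfies
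$$
|f|\leq{\rm const}\cdot\Phi\qquad\text{on }\R_+^{m+r}.
$$

Suppose that an exponent $p$ of $f$ is not negative on $\C$. Since $\C$ is open, the set $\{\xi\in\C;\ p(\xi)\geq0\}$ has an interior point. We can choose such a point $\xi$ at which distinct exponents of $f$ take distinct values. Then $f(e^{t\xi})$ does not tend to zero as $t\to+\infty$, whereas $\Phi(e^{t\xi})$ does. This contradiction proves the proposition for simple roots.

Finally, consider the vector fields $\sum_jf_j\,z_j\,\partial/\partial z_j$ in which all exponents of the Laurent polynomials $f_j$ are negative on $\C$. They form a Lie algebra, and we have shown that it contains the $F_i^L$ and the $F_i^R$. Since the $F_i$ generate $\mathfrak n_-$, it contains all $F_\alpha^L$ and $F_\alpha^R$.
\end{proof}

\end{document}
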